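\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Hypergraph Matching and the Theta Function:\\ the Chan--Lau Bound is Asymptotically Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well convex relaxations estimate the size of a maximum matching in a $k$-uniform hypergraph.
Chan and Lau showed that the linear program with one constraint for every intersecting family, and hence also the Lov\'asz theta function, has integrality gap at most $(k+1)/2$.
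Local search achieves a ratio close to $(k+1)/3$, and it has been conjectured that the bound on the gap can be lowered to match.

We prove that the bound of Chan and Lau is asymptotically tight.
For every large $k$, we construct a $k$-partite $k$-uniform hypergraph that has no three pairwise disjoint edges, and whose theta value is at least $k-k^{0.99}$.
Both relaxations therefore have gap $(\frac12-o(1))k$, already for unweighted $k$-dimensional matching.
The construction places each edge in many matchings of size almost $k$, while forcing all other pairs of edges to intersect. Random sampling then destroys these matchings and preserves the semidefinite value.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Much of combinatorial optimization rests on comparing a packing number with a convex relaxation of it.
A basic example is the \emph{matching number} $\nu(H)$ of a $k$-uniform hypergraph $H$, the largest number of pairwise disjoint edges.
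Computing it is the $k$-set packing problem. When the vertices are split into $k$ parts and each edge has one vertex in each part, it is the $k$-dimensional matching problem.
For the standard linear program, which has one constraint per vertex, the comparison is well understood.
F\"uredi~\cite{Furedi} proved that its value is at most $(k-1+\frac1k)\nu(H)$, and a projective plane of order $k-1$ attains this bound.

Any two lines of a projective plane meet, so this example disappears once we require every intersecting family of edges to carry weight at most one.
Chan and Lau~\cite{ChanLau} showed that these constraints bring the gap down to $(k+1)/2$, and that the same bound holds for the semidefinite relaxation given by the Lov\'asz theta function~\cite{Lovasz}.
Their proof compares a fractional solution with a matching that cannot be improved by exchanging one edge for two.
Larger exchanges give better algorithms: Hurkens and Schrijver~\cite{HS} obtained the ratio $k/2+\varepsilon$, and Cygan~\cite{Cygan} obtained $(k+1)/3+\varepsilon$.
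It is natural to expect a similar improvement for the two relaxations, but none has been found.

In the other direction, the best evidence we know of comes from hardness of approximation, since both relaxations can be solved efficiently for fixed $k$.
The hardness factor rose from $\Omega(k/\log k)$~\cite{HSS} to $(\frac1{12}-o(1))k$~\cite{LST}.
A recent preprint~\cite{Almost} raises it to $(\frac14-o(1))k$, assuming $\mathrm{NP}\ne\mathrm{RP}$, and gives an algorithm with asymptotically the same ratio; see also~\cite{Settling}.
This still leaves the leading constant of the two gaps anywhere between $\frac14$ and $\frac12$.

\subsection{Our contributions}

We determine this constant for both relaxations.
Let $H=(V,E)$ be a hypergraph. A set $Q\subseteq E$ is \emph{intersecting} if every two of its edges share a vertex. The \emph{intersecting family LP}, also called the clique LP, is
\begin{eqnarray*}
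\mbox{(CLP)} & \max & \sum_{e\in E} x_e\\
& \mbox{s.t.} & \sum_{e\in Q}x_e\le 1 \quad\mbox{for all intersecting } Q\subseteq E,\\
& & x\ge 0.
\end{eqnarray*}
The semidefinite relaxation has, in addition to $x$, a symmetric matrix $Y$ indexed by $E$:
\begin{eqnarray*}
\mbox{(SDP)} & \max & \sum_{e\in E} x_e\\
& \mbox{s.t.} & Y_{ee}=x_e \quad\mbox{for all } e\in E,\\
& & Y_{ef}=0 \quad\mbox{for all } e\ne f \mbox{ with } e\cap f\neq\varnothing,\\
& & Y\succeq xx^{\top}.
\end{eqnarray*}
We denote their values by $\nu_{\mathrm{cl}}(H)$ and $\vartheta(H)$. The latter is the Lov\'asz number of the intersection graph of $H$ (see~\cite{GLS}).
The \emph{integrality gap} of a relaxation is the supremum, over $k$-uniform $H$, of its value divided by $\nu(H)$.
The result of Chan and Lau is that
\begin{equation}\label{eq:CL}
\nu(H)\le\vartheta(H)\le\nu_{\mathrm{cl}}(H)\le\frac{k+1}{2}\,\nu(H).
\end{equation}

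In his study of these programs, Oosterwijk~\cite[Section 7.1.2]{Oosterwijk} posed the problem of improving the factor in~\eqref{eq:CL} to $(k+2)/3+\varepsilon$, and conjectured that $(k+1)/3+\varepsilon$ is achievable.
His statement speaks of ``relaxations'' without fixing one. For the two relaxations in question, it reads as follows.

\begin{conjecture}\label{conj}
For every $k\ge3$ and $\varepsilon>0$, the integrality gaps of {\rm(CLP)} and {\rm(SDP)} are at most $(k+1)/3+\varepsilon$.
\end{conjecture}

We show that the conjecture fails for both programs, and that the constant $\frac12$ in~\eqref{eq:CL} cannot be improved at all.

\begin{theorem}\label{thm:main}
For every sufficiently large $k$, there is a $k$-partite $k$-uniform hypergraph $H$ with
\[
\nu(H)=2\qquad\mbox{and}\qquad \vartheta(H)\ge k-k^{0.99}.
\]
Consequently, the integrality gaps of {\rm(CLP)} and {\rm(SDP)} both lie between $\frac12(k-k^{0.99})$ and $\frac12(k+1)$.
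\end{theorem}

The theorem uses no complexity assumption.
It implies that, for large $k$, no rounding algorithm analyzed against the value of (SDP) can match Cygan's local search.
We have not optimized the exponent $0.99$.

\subsection{Comparisons with stronger relaxations}

The lower bound survives two standard ways of tightening (SDP).
The first is a round of the Lov\'asz--Schrijver procedure~\cite{LS} on the vertex constraints. It requires, for all $e\in E$ and $v\in V$,
\begin{equation}\label{eq:LS}
0\le Y_{ef}\le x_f\ \ (f\in E),\qquad
\sum_{f\ni v}Y_{ef}\le x_e,\qquad
\sum_{f\ni v}(x_f-Y_{ef})\le 1-x_e .
\end{equation}
The second asks for \emph{local distributions of order $s$}. That is, for every $R\subseteq E$ with $|R|\le s$, there must be a random matching $M_R\subseteq R$ with $\Pr[e,f\in M_R]=Y_{ef}$ for all $e,f\in R$. Moreover, $M_R\cap R'$ must be distributed as $M_{R'}$ whenever $R'\subseteq R$.
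This implies every valid linear inequality in $(x,Y)$ that involves at most $s$ edges.

\begin{theorem}\label{thm:strong}
Theorem~\ref{thm:main} remains true if {\rm(SDP)} is strengthened by both the constraints~\eqref{eq:LS} and local distributions of order $k^5$.
\end{theorem}

The proof uses the same solution, and is given in Appendix~\ref{app:strong}.

\subsection{Open problems}

Our construction needs $k$ to be very large, and says nothing about small cases such as $k=3$.
It would also be interesting to know whether the difference between $k/2$ and the gap of (SDP) tends to infinity.

Another question concerns higher levels of the hierarchies.
Suppose we add the constraints $\sum_{f\in Q}Y_{ef}\le x_e$ for all edges $e$ and all intersecting families $Q$.
If $\nu(H)=2$, then the edges disjoint from $e$ form an intersecting family. Hence $(\sum_e x_e)^2\le\sum_{e,f}Y_{ef}\le2\sum_e x_e$, and the relaxation is exact on our instances.
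What is its gap on general instances?

\subsection{Further related work}

Chan and Lau~\cite{ChanLau} also proved that the standard LP keeps a gap of at least $k-2$ after a linear number of Sherali--Adams rounds.
In contrast, Chv\'atal--Gomory cuts of low rank reduce the gap to $(k+1)/2$~\cite{SinghTalwar}, and rank $O(\log k)$ suffices~\cite{EFRW}.
The algorithm of~\cite{Almost} rounds a different program, a local configuration LP, so it is consistent with our results.
For the more general problem of independent sets in graphs with no large claw, the clique LP has unbounded gap; see~\cite{CGKS}.

Triangle-free graphs whose complements have large theta function are known from the work of Alon~\cite{Alon}.
The difficulty here is to realize such a graph as the disjointness graph of sets that are barely larger than the theta value.
We borrow several ideas for this.
Graphs made of edge-disjoint cliques, with no other triangles, were used by Conlon~\cite{Conlon} as the starting point of a random triangle-free construction. We obtain such a graph from a cap, as in the linear representations of finite geometry.
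Sampling was used to study semidefinite relaxations in~\cite{FLS,BHHS}.
Finally, the arrays of Section~\ref{sec:arrays} are a kind of difference covering array. Related objects appear in work on product dimension~\cite{AA} and as gadgets in hardness reductions for set packing~\cite{HSS,LST}. We give a full proof of what we need, and claim no priority for that ingredient.

\section{Overview of the proof}

\subsection{The setup}

We write $I$ for the identity matrix, $J$ for the all-ones matrix, and $B[S]$ for the principal submatrix of $B$ on the index set $S$.
The proof passes through hypergraphs in which disjointness is completely explained by a list of large matchings.

\begin{definition}[Resolved hypergraphs]\label{def:resolved}
A hypergraph is \emph{$(t,r)$-resolved} if it has a collection of matchings of size $t$, called \emph{classes}, such that:
\begin{enumerate}
\item[\rm(R1)] every edge lies in exactly $r$ classes;
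\item[\rm(R2)] every two disjoint edges lie together in exactly one class;
\item[\rm(R3)] every three pairwise disjoint edges lie together in a class.
\end{enumerate}
\end{definition}

A $(t,r)$-resolved hypergraph with $N$ edges has $Nr/t$ classes.
The first step is to construct one in which $r$ is a large power of $t$, while the edges have size only slightly more than $t$.

\begin{proposition}[Construction]\label{prop:construct}
Let $q$ be a sufficiently large prime, let $b=q^{12}$, and let $k\ge(q+1)^{24}$.
There is a $k$-partite $k$-uniform hypergraph with $b^{200}$ edges that is $(b^2,r)$-resolved for some $b^{32}\le r\le b^{33}$.
\end{proposition}

The second step removes all matchings of size three.

\begin{proposition}[Sampling]\label{prop:sample}
Let $b$ be sufficiently large and let $b^{32}\le r\le b^{33}$.
Every $(b^2,r)$-resolved hypergraph with $b^{200}$ edges has a subhypergraph $H$ with $\nu(H)\le2$ and $\vartheta(H)\ge(1-4b^{-1/4})\,b^2$.
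\end{proposition}

We prove Proposition~\ref{prop:construct} in Sections~\ref{sec:arrays} and~\ref{sec:resolved}, and Proposition~\ref{prop:sample} in Section~\ref{sec:sampling}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the largest prime with $q+1\le k^{1/24}$.
By the theorem of Baker, Harman and Pintz~\cite{BHP}, the interval $[y-y^{0.525},y]$ contains a prime for all large $y$.
So $b=q^{12}$ satisfies
\[
b^2=q^{24}=k-O(k^{1-0.475/24})=k-O(k^{0.981}).
\]
The two propositions give a $k$-partite $k$-uniform $H$ with $\nu(H)\le2$ and
$\vartheta(H)\ge b^2-4b^{7/4}\ge k-k^{0.99}$.
By~\eqref{eq:CL}, this value is too large for $\nu(H)=1$, so $\nu(H)=2$.
The bounds on the gaps now follow from~\eqref{eq:CL}.
\end{proof}

\subsection{A warm-up: the upper bound and the affine plane}

We first recall the proof of~\eqref{eq:CL}, which is due to Chan and Lau. Write $x(Q)=\sum_{e\in Q}x_e$.

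\subsubsection*{The upper bound:}
The indicator vector $x$ of a matching, together with $Y=xx^\top$, is feasible for (SDP), so $\nu\le\vartheta$.
For any feasible $(x,Y)$ we have $x_e=Y_{ee}\ge0$. If $Q$ is intersecting, then $x(Q)=\one_Q^\top Y\one_Q\ge x(Q)^2$, so $x(Q)\le1$. Thus $\vartheta\le\nu_{\mathrm{cl}}$.

Now let $x$ be feasible for (CLP) and let $M$ be a maximum matching.
For $f\in M$, the edges that meet $f$ and no other member of $M$ form an intersecting family $Q_f$, since two disjoint ones could replace $f$.
Every edge outside $\bigcup_f Q_f$ meets at least two members of $M$.
The edges through any one vertex also form an intersecting family. Therefore
\[
2x(E)\le\sum_{f\in M}\Big(x(Q_f)+\sum_{v\in f}\sum_{e\ni v}x_e\Big)\le(k+1)|M|.
\]

\subsubsection*{The affine plane:}
The lines of an affine plane of order $t$ form a $t$-uniform $(t,1)$-resolved hypergraph, whose classes are the parallel classes.
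Its theta value equals the size of an edge, as we want, but so does its matching number.
If we keep only two lines from each class, the theta value also drops to two.

With many classes through each edge, we can do better.
We sample the edges so sparsely that a class rarely keeps three of them, while a surviving edge still has surviving partners in many of its classes.
These pairs turn out to be enough to support a solution of (SDP) of value about $t$.
The work lies in increasing $r$ without noticeably increasing the size of the edges.

\section{Functions with all differences}\label{sec:arrays}

Two lines of different slopes meet because the difference of two distinct linear functions takes every value.
We need many more functions with essentially this property, on a domain that is only slightly larger than the range.

\begin{lemma}\label{lem:array}
Let $q$ be a prime and $j\ge1$.
There are a set $\Omega$ with $|\Omega|\le(q+1)^j$ and functions $f_a:\Omega\to\F_q^{\,j}$, depending linearly on $a\in\F_q^{\,2^{j-1}}$, such that $f_a$ takes every nonzero value whenever $a\ne0$.
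\end{lemma}

We first handle the values with a nonzero first coordinate.
The domain is built from blocks, each responsible for a part of the range.
At most one block fails for any given $a$, and a single spare block takes over from whichever one does.

\begin{claim}\label{clm:spare}
For every $\ell\ge1$, there are a set $\Omega_\ell$ of size $(q-1)(q+1)^{\ell-1}$ and functions $\varphi^\ell_a:\Omega_\ell\to\F_q^{\,\ell}$, depending linearly on $a\in\F_q^{\,2^{\ell-1}}$, such that for $a\neq0$ the image of $\varphi_a^\ell$ contains every $y$ with $y_1\ne0$.
\end{claim}
\begin{proof}
For $\ell=1$, take $\Omega_1=\F_q\setminus\{0\}$ and $\varphi^1_a(\omega)=a\omega$.

Given $\varphi=\varphi^\ell$, let $\psi_a(\omega)$ be the first coordinate of $\varphi_a(\omega)$.
Let $\Omega_{\ell+1}=(\F_q\cup\{*\})\times\Omega_\ell$. For $a,a'\in\F_q^{\,2^{\ell-1}}$, define
\begin{align*}
\varphi^{\ell+1}_{(a,a')}(\alpha,\omega)&=\big(\varphi_{a'-\alpha a}(\omega),\ \alpha\,\psi_{a'-\alpha a}(\omega)\big)\qquad(\alpha\in\F_q),\\
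\varphi^{\ell+1}_{(a,a')}(*,\omega)&=\big(\varphi_{a}(\omega),\ \psi_{a'}(\omega)\big).
\end{align*}
This is linear in $(a,a')$.
Suppose $(a,a')\ne0$, and consider a target $(y,z)\in\F_q^{\,\ell}\times\F_q$ with $y_1\ne0$. Put $\alpha=z/y_1$.
\begin{itemize}
\item If $a'\ne\alpha a$, choose $\omega$ with $\varphi_{a'-\alpha a}(\omega)=y$. The value at $(\alpha,\omega)$ is $(y,\alpha y_1)=(y,z)$.
\item If $a'=\alpha a$, then $a\neq0$, and we choose $\omega$ with $\varphi_a(\omega)=y$. By linearity $\psi_{a'}(\omega)=\alpha y_1=z$, so the value at $(*,\omega)$ is $(y,z)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:array}]
For each $\ell\in\{1,\dots,j\}$, cut $a$ into $2^{j-\ell}$ consecutive pieces of length $2^{\ell-1}$.
For each such piece $a'$, put a separate copy of $\Omega_\ell$ into $\Omega$. On this copy, let $f_a$ be $\varphi^\ell_{a'}$ preceded by $j-\ell$ zeros.
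If $a\ne0$, then for every $\ell$ some piece is nonzero. On the corresponding copy, $f_a$ takes every value whose first nonzero coordinate is in position $j-\ell+1$.
Finally,
\[
|\Omega|=\sum_{\ell=1}^j2^{j-\ell}(q-1)(q+1)^{\ell-1}=(q+1)^j-2^j.\qedhere
\]
\end{proof}

From now on let $b=q^{12}$, let $\F$ be the field with $b$ elements, and let $W=\F^{100}$, regarded as a space of column vectors.

\begin{corollary}\label{cor:array}
There are a set $\Omega$ with $|\Omega|\le(q+1)^{12}$ and functions $f_a:\Omega\to\F$, for $a\in W$, such that $f_a-f_{a'}$ takes every nonzero value whenever $a\ne a'$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:array} with $j=12$, and identify $\F_q^{12}$ with the additive group of $\F$.
The space $W$ has dimension $1200\le2^{11}$ over $\F_q$, so it embeds linearly in the index space. Then $f_a-f_{a'}=f_{a-a'}$.
\end{proof}

\section{Resolved hypergraphs with many classes}\label{sec:resolved}

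In this section we prove Proposition~\ref{prop:construct}.

\subsection{Choosing the directions of the classes}

Call a one-dimensional subspace of $W$ a \emph{point}.
We need a large set of points, no three of them collinear, that is the complement of a union of few hyperplanes.

\begin{lemma}\label{lem:cap}
For large $b$, there are row vectors $\lambda_1,\dots,\lambda_m\in\F^{100}$, with $1\le m\le67\,b\ln b$, such that the set
\[
\pset=\{\F w:\ w\in W,\ \lambda_iw\ne0\mbox{ for all }i\le m\}
\]
satisfies $b^{32}\le|\pset|\le b^{33}$, and any three distinct points of $\pset$ are linearly independent.
\end{lemma}
\begin{proof}
Let $m$ be the least integer for which $p:=(1-1/b)^m\le b^{-66.5}$. Then $m\le67\,b\ln b$ and $p\ge b^{-66.5}/2$.
Choose the $\lambda_i$ independently and uniformly.

The number $n$ of points of $W$ lies between $b^{99}$ and $2b^{99}$, and each point belongs to $\pset$ with probability $p$.
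So $\E|\pset|$ lies between $b^{32.5}/2$ and $2b^{32.5}$.
If $w$ and $w'$ span distinct points, then $(\lambda_iw,\lambda_iw')$ is uniform on $\F^2$. The membership events are therefore pairwise independent.
By Chebyshev's inequality, $b^{32}\le|\pset|\le b^{33}$ with probability $1-o(1)$.

There are at most $n^2b$ triples of distinct points that lie in a two-dimensional subspace.
Of the $b^2$ linear forms on such a subspace, exactly $3b-2$ vanish on at least one of three given points.
So a given triple is contained in $\pset$ with probability
\[
\big((1-1/b)(1-2/b)\big)^m\le p^3.
\]
The expected number of dependent triples in $\pset$ is thus at most $n^2bp^3\le4b^{-1/2}$, and with probability $1-o(1)$ there are none.
\end{proof}

\subsection{The hypergraph}

\subsubsection*{Construction:}
Fix $\Omega$ and the $f_a$ from Corollary~\ref{cor:array}, and the $\lambda_i$ and $\pset$ from Lemma~\ref{lem:cap}.
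Regard $\F^2$ as a space of row vectors.
For each of its $b+1$ one-dimensional subspaces $T$, fix a vector $\tau_T$ spanning $T$, and a nonzero column vector $\pi_T$ with $\tau_T\pi_T=0$.

Let $\Gamma$ be the set of all $100\times2$ matrices over $\F$, so that $|\Gamma|=b^{200}$.
For $g\in\Gamma$ we have $\lambda_ig\in\F^2$ and $g\pi_T\in W$. Note that $g\pi_T=0$ exactly when all rows of $g$ lie in $T$.
We assign to $g$ a word $c_g$ over the alphabet $\F^2$, with two kinds of positions:
\begin{align*}
c_g(i)&=\lambda_ig &&\mbox{for } 1\le i\le m,\\
c_g(T,\omega)&=\lambda_1g+f_{g\pi_T}(\omega)\,\tau_T &&\mbox{for each } T \mbox{ and each } \omega\in\Omega.
\end{align*}
For large $q$, the length of the word is
\[
k_0=m+(b+1)|\Omega|\le67\,b\ln b+(q^{12}+1)(q+1)^{12}<(q+1)^{24}\le k.
\]
The hypergraph $H_0$ has one part for each position, which is a copy of $\F^2$, and $k-k_0\geq1$ further parts, which are copies of $\Gamma$.
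The edge $e_g$ takes the letters of $c_g$ in the first $k_0$ parts, and the vertex $g$ in each remaining part.
Thus the $e_g$ are distinct. For $g\ne g'$, the edges $e_g$ and $e_{g'}$ are disjoint exactly when $c_g$ and $c_{g'}$ differ in every position.

\subsubsection*{Analysis:}
For $P\in\pset$, let $U_P$ be the space of matrices in $\Gamma$ whose two columns lie in $P$.
If $w$ spans $P$, then $U_P=\{w\tau:\tau\in\F^2\}$.
So $|U_P|=b^2$, and $U_P\cap U_{P'}=\{0\}$ for $P\ne P'$.

\begin{lemma}\label{lem:disjoint}
For $g\ne g'$, the edges $e_g$ and $e_{g'}$ are disjoint if and only if $g-g'\in U_P$ for some $P\in\pset$.
\end{lemma}
\begin{proof}
Write $h=g-g'$. Then $c_g(i)-c_{g'}(i)=\lambda_ih$, and
\begin{equation}\label{eq:diff}
c_g(T,\omega)-c_{g'}(T,\omega)=\lambda_1h+\big(f_{g\pi_T}(\omega)-f_{g'\pi_T}(\omega)\big)\tau_T .
\end{equation}

Suppose first that $h=w\tau$, with $\F w\in\pset$ and $\tau\ne0$.
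Then $\lambda_ih=(\lambda_iw)\tau\ne0$ for every $i$.
Now consider a position $(T,\omega)$.
If $\tau\notin T$, then $\lambda_1h\notin T$, so \eqref{eq:diff} is nonzero.
If $\tau\in T$, then $g\pi_T=g'\pi_T$, so \eqref{eq:diff} equals $\lambda_1h\ne0$.
Hence the edges are disjoint.

Conversely, suppose that the edges are disjoint.
Then $\lambda_1h\ne0$, so $\lambda_1h=\kappa\tau_T$ for some $T$ and some nonzero $\kappa\in\F$.
If $g\pi_T\ne g'\pi_T$, then Corollary~\ref{cor:array} gives an $\omega$ with $f_{g\pi_T}(\omega)-f_{g'\pi_T}(\omega)=-\kappa$. For this $\omega$ the difference \eqref{eq:diff} vanishes, a contradiction.
So $h\pi_T=0$, which means that $h=w\tau_T$ for some $w\in W$.
Since $(\lambda_iw)\tau_T=\lambda_ih\ne0$ for every $i$, we have $\F w\in\pset$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
Take as classes the sets $\{e_g:g\in K\}$, where $K$ ranges over the cosets of the spaces $U_P$ for $P\in\pset$.
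By Lemma~\ref{lem:disjoint}, each is a matching of size $b^2$.
Property (R1) holds with $r=|\pset|$.
Property (R2) follows from Lemma~\ref{lem:disjoint}, because distinct spaces $U_P$ meet only in $0$.

For (R3), consider three pairwise disjoint edges.
The cyclic differences of their matrices satisfy $h_1+h_2+h_3=0$, where $0\ne h_l\in U_{P_l}$ and $P_l\in\pset$.
If $P_1,P_2,P_3$ were distinct, they would be linearly independent, and reading the equation column by column would give $h_1=h_2=h_3=0$.
So two of them coincide, say $P_1=P_2$.
Then all three differences lie in $U_{P_1}$, and the three edges lie in one class.
\end{proof}

\section{Removing the matchings of size three}\label{sec:sampling}

In this section we prove Proposition~\ref{prop:sample}.
A \emph{$\rho$-random subset} contains each element independently with probability $\rho$.
We use the matrix Chernoff inequality in the following form. Its case $n=1$ is the usual Chernoff bound.

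\begin{fact}[{Tropp~\cite[Theorem 1.1]{Tropp}}]\label{fact:chernoff}
Let $X_1,\dots,X_s$ be independent random positive semidefinite $n\times n$ matrices with $\|X_i\|\le L$ and $\sum_i\E X_i\preceq\beta I$. For $0<\eta\le1$,
\[
\Pr\Big[\big\|\textstyle\sum_iX_i\big\|\ge(1+\eta)\beta\Big]\le n\exp\big(-\eta^2\beta/(3L)\big).
\]
\end{fact}

The inequality is usually stated with $\beta=\|\sum_i\E X_i\|$. The case of larger $\beta$ follows by adding deterministic summands that are small multiples of $I$.

\subsection{Sampling a symmetric matrix}

\begin{definition}
A real symmetric matrix $B$ is \emph{$(\mu,\sigma)$-bounded} if its entries lie in $[-1,1]$, it satisfies $B\succeq-\mu I$, and each of its rows has Euclidean norm at most $\sigma$.
\end{definition}

\begin{lemma}\label{lem:sample}
Let $B$ be a $(\mu,\sigma)$-bounded $n\times n$ matrix with $\mu,\sigma>0$, let $0<\rho,\eta\le1$, and let $S$ be a $\rho$-random subset of the indices.
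Then $B[S]$ is $\big((1+\eta)\rho\mu,\sqrt{2\rho}\,\sigma\big)$-bounded, except with probability at most
\[
n\exp\big(-\eta^2\rho\mu/(3\sigma)\big)+n\exp\big(-\rho\sigma^2/3\big).
\]
\end{lemma}
\begin{proof}
Split $B=B_+-B_-$ into its positive and negative spectral parts, and let $|B|=B_++B_-$. Then $0\preceq B_-\preceq\mu I$.
Let $z_u$ be the $u$-th column of $B_-^{1/2}$.
Since $|B|^2=B^2$, the $u$-th rows of $|B|$ and $B$ have the same norm. Hence
\[
\|z_u\|^2=(B_-)_{uu}\le|B|_{uu}\le\sigma .
\]
The matrix $B_-[S]$ is the Gram matrix of the vectors $z_u$ with $u\in S$, so it has the same norm as $\sum_{u\in S}z_uz_u^\top$.
This sum has expectation $\rho B_-\preceq\rho\mu I$.
By Fact~\ref{fact:chernoff} with $L=\sigma$, we have $\|B_-[S]\|\le(1+\eta)\rho\mu$, except with the first stated probability.
In that case $B[S]\succeq-B_-[S]\succeq-(1+\eta)\rho\mu I$.

For a fixed row $u$, the quantity $\sum_{v\in S}B_{uv}^2$ is a sum of independent variables in $[0,1]$ with mean at most $\rho\sigma^2$.
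It exceeds $2\rho\sigma^2$ with probability at most $\exp(-\rho\sigma^2/3)$. A union bound over the rows completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sample}}\label{subsec:proof}

Let $H_0$ be $(t,r)$-resolved with $N$ edges, where $t=b^2$, $N=b^{200}$ and $b^{32}\le r\le b^{33}$.
Let $A$ be the matrix indexed by the edges in which $A_{ef}=1$ if $e$ and $f$ are disjoint, and $A_{ef}=0$ otherwise. Put
\[
c=\frac{rt}{N}\le b^{-165},\qquad B=A-cJ,\qquad \eta=b^{-1/4}.
\]

\begin{claim}\label{clm:start}
The matrix $B$ is $(r,\,b\sqrt{2r})$-bounded.
\end{claim}
\begin{proof}
By (R1) and (R2), we have $A+rI=\sum_K\one_K\one_K^\top$ and $\sum_K\one_K=r\one$, where $K$ ranges over the $Nr/t$ classes.
For every vector $y$, the Cauchy--Schwarz inequality gives
\[
y^\top(A+rI)y=\sum_K(\one_K^\top y)^2\ge\frac{t}{Nr}\,(r\one^\top y)^2=c\,y^\top Jy .
\]
So $B\succeq-rI$.
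The entries of $B$ are $1-c$ and $-c$, and each row has squared norm at most $r(t-1)+Nc^2\le2rt$.
\end{proof}

\subsubsection*{Sampling:}
We will keep each edge with probability $\rho=r^{-5/8}$.
A single application of Lemma~\ref{lem:sample} cannot reach so small a density, because the rows of $B$ have too large a norm. Sampling reduces the row norms, however, so two rounds suffice.
Let $S_1$ be an $r^{-3/8}$-random subset of the edges, and let $S$ be an $r^{-1/4}$-random subset of $S_1$.
Then $S$ is a $\rho$-random subset of the edges. Put
\[
\mu=(1+\eta)^2\rho r=(1+\eta)^2r^{3/8}.
\]

\begin{claim}\label{clm:events}
With probability $1-o(1)$ as $b\to\infty$, all of the following hold:
\begin{enumerate}
\item[\rm(i)] $B[S]\succeq-\mu I$;
\item[\rm(ii)] $|S|\ge(1-\eta)\rho N$;
\item[\rm(iii)] $S$ contains at most $\eta\rho N$ matchings of size three.
\end{enumerate}
\end{claim}
\begin{proof}
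Apply Lemma~\ref{lem:sample} to $B$, using Claim~\ref{clm:start}. The two exponents in the failure probability have absolute values
\[
\frac{\eta^2r^{5/8}}{3b\sqrt{2r}}\ge\frac{b^{5/2}}{5}\qquad\mbox{and}\qquad\frac{2b^2r^{5/8}}{3}.
\]
Both are much larger than $\ln N=200\ln b$.
So with probability $1-o(1)$, the matrix $B[S_1]$ is $\big((1+\eta)r^{5/8},\,2b\,r^{5/16}\big)$-bounded.
Condition on such an $S_1$, and apply the lemma to $B[S_1]$. The exponents now have absolute values at least
\[
\frac{\eta^2r^{3/8}}{6b\,r^{5/16}}\ge\frac{b^{1/2}}{6}\qquad\mbox{and}\qquad\frac{4b^2r^{3/8}}{3},
\]
and (i) follows.

Item (ii) follows from Chebyshev's inequality, since $\eta^2\rho N\to\infty$.

By (R3), the hypergraph $H_0$ has at most $\frac{Nr}{t}\binom t3\le Nrt^2$ matchings of size three.
The expected number of them inside $S$ is at most
\[
\rho^3Nrt^2=\rho N\cdot r^{-1/4}b^4\le\rho N\cdot b^{-4}.
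\]
Markov's inequality gives (iii).
\end{proof}

\subsubsection*{The solution:}
Fix a set $S$ satisfying Claim~\ref{clm:events}, and delete one edge from each of its matchings of size three.
The remaining set $E$ of edges forms a hypergraph $H$ with $\nu(H)\le2$ and $|E|\ge(1-2\eta)\rho N$.
Define
\begin{equation}\label{eq:solution}
\xi=\frac c\mu,\qquad x=\xi\one,\qquad Y=\frac\xi\mu\big(A[E]+\mu I\big).
\end{equation}
Then $Y_{ee}=\xi=x_e$, and $Y_{ef}=0$ whenever the distinct edges $e$ and $f$ intersect.
Since $B[E]$ is a principal submatrix of $B[S]$, item (i) gives
\[
Y-xx^\top=\frac\xi\mu\big(A[E]+\mu I-cJ\big)=\frac\xi\mu\big(B[E]+\mu I\big)\succeq0 .
\]
So $(x,Y)$ is feasible for (SDP). Its value is
\[
\xi|E|\ge\frac{rt}{N(1+\eta)^2\rho r}\,(1-2\eta)\rho N=\frac{1-2\eta}{(1+\eta)^2}\,t\ge(1-4\eta)\,t .
\]
This proves Proposition~\ref{prop:sample}, and completes the proof of Theorem~\ref{thm:main}.\qed

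\appendix

\section{Omitted proof and notation}

\subsection{Proof of Theorem~\ref{thm:strong}}\label{app:strong}

Adding constraints preserves the upper bound in~\eqref{eq:CL}. It therefore suffices to show that $S$ can be chosen so that the solution~\eqref{eq:solution} satisfies the new constraints.
We keep the notation of Section~\ref{subsec:proof}. As in the proof of Theorem~\ref{thm:main}, we have $k=(1+o(1))t$.

\subsubsection*{Two more properties of the sample:}
Each class contains at most one edge through a given vertex $v$.
So $v$ lies in at most $(Nr/t)/r=N/t$ edges of $H_0$.
Likewise, by (R1) and (R2), at most $r$ edges of $H_0$ contain $v$ and are disjoint from a given edge $e$.

There are at most $kN^2=b^{O(1)}$ pairs consisting of an edge and a non-isolated vertex, and both $\eta^2\rho N/t$ and $\eta^2\rho r$ are at least $b^{11}$.
By the Chernoff bound and a union bound, we may assume, in addition to Claim~\ref{clm:events}, that for all $v$ and $e$:
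\begin{enumerate}
\item[(iv)] at most $(1+\eta)\rho N/t$ edges of $S$ contain $v$;
\item[(v)] at most $(1+\eta)\rho r\le\mu$ edges of $S$ contain $v$ and are disjoint from $e$.
\end{enumerate}

\subsubsection*{The constraints~\eqref{eq:LS}:}
Every entry of $Y$ is $0$, $\xi/\mu$ or $\xi$, and $\mu\ge1$. So $0\le Y_{ef}\le x_f$.
If $v\in e$, then $\sum_{f\ni v}Y_{ef}=Y_{ee}=x_e$.
If $v\notin e$, then (v) gives $\sum_{f\ni v}Y_{ef}\le\mu\cdot\xi/\mu=x_e$.
Finally, by (iv) and because $\xi\le c\le\eta/2$,
\[
\sum_{f\ni v}(x_f-Y_{ef})\le\xi\,(1+\eta)\frac{\rho N}{t}=\frac1{1+\eta}\le1-\frac\eta2\le1-x_e .
\]

\subsubsection*{The local distributions:}
We have $\mu\ge r^{3/8}\ge t^6\ge k^5$ and $\xi\mu=c\le1$.
Let $R\subseteq E$ with $|R|\le k^5$. For $e\in R$, let $d_R(e)\le\mu$ be the number of edges of $R$ that are disjoint from $e$.
Define $M_R$ as follows.
\begin{itemize}
\item Each pair of disjoint edges of $R$ has probability $\xi/\mu$.
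\item Each singleton $\{e\}\subseteq R$ has probability $\xi(1-d_R(e)/\mu)\ge0$.
\item The empty matching has the remaining probability, which is at least $1-\xi|R|\ge0$.
\end{itemize}
Then $\Pr[e,f\in M_R]=Y_{ef}$ for all $e,f\in R$, including $e=f$, and $M_R$ never contains three edges.
So for every $Z\subseteq R$, the probability that $Z\subseteq M_R$ depends only on $Z$.
By inclusion--exclusion, these probabilities determine the distribution. Hence $M_R\cap R'$ is distributed as $M_{R'}$ for every $R'\subseteq R$.\qed

\subsection{Table of notations}

\begin{center}
\begin{tabular}{|l|p{11cm}|}
\hline
Notation & Description\\
\hline\hline
$\nu,\ \nu_{\mathrm{cl}},\ \vartheta$ & matching number, value of (CLP), value of (SDP)\\ \hline
$q,\ b,\ \F$ & a prime close to $k^{1/24}$, $b=q^{12}$, the field with $b$ elements\\ \hline
$t,\ r,\ N$ & class size $b^2$, number of classes through an edge, number of edges $b^{200}$\\ \hline
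$W,\ \Gamma$ & the space $\F^{100}$, the set of $100\times2$ matrices over $\F$\\ \hline
$\Omega,\ f_a$ & the domain and the functions of Corollary~\ref{cor:array}\\ \hline
$\lambda_i,\ \pset$ & the linear forms and the points of Lemma~\ref{lem:cap}\\ \hline
$c_g,\ e_g$ & the word and the edge assigned to $g\in\Gamma$\\ \hline
$U_P$ & the matrices with both columns in $P$; its cosets give the classes\\ \hline
$A,\ c,\ B$ & the disjointness matrix, $c=rt/N$, $B=A-cJ$\\ \hline
$\eta,\ \rho,\ \mu,\ \xi$ & $b^{-1/4}$, $r^{-5/8}$, $(1+\eta)^2\rho r$, $c/\mu$\\ \hline
\end{tabular}
\end{center}

\end{document}
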